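# Optimal Dimension Reduction for Networks of Pulse-Coupled Neurons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean field theory of Chandra *et al.* [*Chaos* **27**, 033102 (2017)] describes a large network of theta neurons by one differential equation per degree class. We replace these classes by a few explicitly given *complex* degrees. For a scale free network with neutral assortativity and exponent $\gamma>2$, a system of $2m+1$ equations reproduces the response of the order parameter to any synaptic input with error at most $6(\gamma-1)/(e^{\pi\sqrt{m/2}}-1)$. This bound holds for all time. It is independent of the coupling strength, the excitability parameters and the largest degree, which may be infinite. The rate is optimal: for excitatory coupling and no degree cutoff, no system of $D$ real ordinary differential equations has error below $e^{-C\sqrt D}$. The smallest dimension that achieves accuracy $\varepsilon$ is therefore of order $\ln^2(1/\varepsilon)$. In the same setting, every reduction based on real degrees needs a power of $1/\varepsilon$ equations to reproduce the linear response. The construction extends to assortative networks, integer degrees and other degree distributions.

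> Neurons with different numbers of inputs behave differently, so macroscopic models of neuronal networks follow many classes of neurons at once. We ask how many equations such a model needs. We find that fictitious neurons with a complex number of inputs represent the network very economically, because the imaginary part supplies the damping that the true network obtains from dephasing between its classes. For scale free networks, no other differential equation model can in general improve on the resulting number of equations by more than a constant factor.

## I. Introduction

The ansatz of Ott and Antonsen [1] reduces a globally coupled population of theta neurons with Lorentzian excitabilities to one complex equation [2,3]. Building on Ref. [4], Chandra *et al.* [5] extended the reduction to networks with distributed degrees and assortativity. Their system has one equation for each degree class, and they thinned it by interpolating on a coarse grid of degrees. Bläsche, Means and Laing [6] grouped degrees into clusters. Laing and Bläsche [7], whose work is closest to ours, used Gaussian quadrature to select real "virtual degrees." In these studies the number of equations is chosen by numerical tests.

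A second line of work evaluates the dynamics at complex poles. Lorentzian coupling strengths or in-degrees give an exact closure [3,8], but they assign positive probability to negative degrees. Other parameter distributions have been approximated by rational functions [9–11] and, most recently, by fitted mixtures of Lorentzians [12]. As far as we know, neither line of work provides an error bound valid for all times and inputs, or determines how many equations are necessary.

In this paper we do both. Our main results are the reduced system (15), its error bound (16), and the matching lower bound (29). Equation (31) shows that real degrees, however they are placed and weighted, cannot attain this efficiency.

Several of our tools are classical. Root-exponential approximation goes back to Newman [13], and our quadrature is of Stenger's type [14,15]. Complex contours have been used to discretize continua in linear quantum problems [16]. The lower bounds borrow the past-to-future map of linear model reduction [17], the Borsuk–Ulam argument for nonlinear widths [18], and the use of Blaschke products to test quadrature rules [19].

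Section II describes the model, and Sec. III recalls its mean field equations and derives three properties of them. Section IV constructs the reduced system. Section V treats its self-consistent dynamics and proves the lower bounds. Section VI concludes.

## II. The model

We consider the network of Ref. [5],

$$\dot\theta_i=1-\cos\theta_i+(1+\cos\theta_i)\Big[\eta_i+\frac{K}{\langle k\rangle}\sum_{j=1}^N A_{ij}P_n(\theta_j)\Big].\tag{1}$$

Here $A_{ij}$ is the adjacency matrix and $\langle k\rangle$ is the mean degree. The $\eta_i$ are Lorentzian with center $\eta_0$ and half-width $\Delta\ge0$. The pulse $P_n(\theta)=d_n(1-\cos\theta)^n$ has unit mean and height $H=2^nd_n$. It equals $\operatorname{Re}Q(e^{i\theta})$, where

$$Q(b)=\frac{d_n}{2^n}\Big[\binom{2n}{n}+2\sum_{j=1}^n\binom{2n}{n+j}(-b)^j\Big].\tag{2}$$

For $|b|\le1$ we have $|Q(b)|\le Q(-1)=H$, and $\operatorname{Re}Q(b)\ge0$ by the minimum principle.

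The scaled degrees $x=k_{in}/\langle k\rangle$ and $y=k_{out}/\langle k\rangle$ are taken to be independent, and angle brackets denote averages over them. The probability of a link is

$$a(\mathbf k'\to\mathbf k)=\frac{\langle k\rangle}{N}\big[xy'+(x-1)\phi(x')+(y-1)\psi(x')\big],\tag{3}$$

where $\phi$ and $\psi$ are bounded real functions with zero mean. Neutral assortativity is $\phi=\psi=0$. The assortativity of Ref. [5], in the range where it needs no clipping, is $\phi=0$, $\psi=c(x-1)$. The function $\phi$ adds correlations between in-degrees. We assume $y+\phi(x)\ge0$, which says that the link probability does not decrease with the in-degree of the target.

We present the case $K>0$. For $K<0$, Secs. IV and V A hold with all nodes and weights conjugated and with $|K|$ in the bounds.

## III. Mean field formulation

For large networks and degrees, the order parameter $b(x,y,t)$ of a degree class obeys [5]

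$$\dot b=-\frac i2(b-1)^2+\frac i2\mu\,(b+1)^2,\tag{4}$$

$$\mu(x,y,t)=\eta_0+i\Delta+K\big[xX_1(t)+X_2(t)+(y-1)X_3(t)\big].\tag{5}$$

Fix a common initial value $b_0$ with $|b_0|\le1$. Any continuous input $X=(X_1,X_2,X_3)$ then determines $b$, and hence

$$R[X]=\langle b\rangle,\qquad S_r[X]=\operatorname{Re}\langle v_rQ(b)\rangle,\qquad (v_1,v_2,v_3)=(y+\phi,\,-\phi,\,\psi).\tag{6}$$

The mean field theory is the self-consistency condition $X=S[X]$, and $R$ is its order parameter. We take this theory as our starting point. By the bounds on $Q$, the vector $S[X]$ always lies in the box

$$\mathcal B=\{0\le X_1\le H,\ \ |X_2|\le H\langle|\phi|\rangle,\ \ |X_3|\le H\langle|\psi|\rangle\}.\tag{7}$$

We use the maximum norm for these vectors and write $\|\cdot\|_t$ for the supremum over $[0,t]$.

*Analyticity.* For any complex $\mu(t)$, Eq. (4) gives

$$\frac{d}{dt}(1-|b|^2)=\big[(1-\operatorname{Re}\mu)\operatorname{Im}b-(1+\operatorname{Re}b)\operatorname{Im}\mu\big](1-|b|^2)+|1+b|^2\operatorname{Im}\mu.\tag{8}$$

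Thus, if $\operatorname{Im}\mu\ge0$, the solution exists for all time and $|b|\le1$. It is then analytic in any parameter on which $\mu$ depends linearly. Since $X_1\ge0$, it follows that *for every input in $\mathcal B$, every real $y$ and every time, $b$ is analytic and bounded by one in the half-plane $\operatorname{Im}x\ge0$.*

*Sensitivity.* Let $\operatorname{Im}\mu\ge\Delta>0$ and let $\nu(t)$ be real. The solution $b[\mu+\zeta\nu](t)$ is analytic in $\zeta$ and bounded by one for $|\operatorname{Im}\zeta|\le\Delta/\|\nu\|_t$. Write $b'[\mu]\nu$ for its derivative at $\zeta=0$. Cauchy's estimates and Taylor's formula give, at time $t$,

$$\begin{gathered}|b'[\mu]\nu|\le\frac{\|\nu\|_t}{\Delta},\qquad |b[\mu+\nu]-b[\mu]|\le\frac{\|\nu\|_t}{\Delta},\\ |b[\mu+\nu]-b[\mu]-b'[\mu]\nu|\le\min\Big\{\frac{2\|\nu\|_t}{\Delta},\frac{\|\nu\|_t^2}{\Delta^2}\Big\}.\end{gathered}\tag{9}$$

*Loss of memory.* Suppose in addition that $\mu$ is bounded. Then $\dot b$ is bounded, and it is close to $-2i$ near $b=-1$. The integral of $|1+b|^2$ over any unit time interval therefore has a positive lower bound. By Eq. (8), all unit time maps send the closed unit disc into one smaller concentric disc. By the Schwarz–Pick lemma they are uniform contractions of the hyperbolic metric. Hence solutions with the same $\mu$ approach each other exponentially.

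## IV. Dimension reduction

Let $x$ have density $p$ on $(x_-,x_+)$, where $0<x_-<x_+\le\infty$. Integer degrees are treated below. With $\rho=x_-/x_+$, the function

$$z(\tau)=x_-\frac{1+e^\tau}{1+\rho e^\tau}\tag{10}$$

maps the real line onto $(x_-,x_+)$. For $0<\beta\le\pi/4$ it maps the strip $0\le\operatorname{Im}\tau\le2\beta$ onto a region $\mathcal L$ of the closed upper half-plane.

We assume that $\phi$ and $\psi$ are analytic and bounded on $\mathcal L$. We also assume that $\tilde p(\tau)=p(z(\tau))z'(\tau)$ is analytic on the strip, with

$$|\tilde p(\tau)|\le C_0e^{-\sigma|\operatorname{Re}\tau|}\tag{11}$$

for some $\sigma>0$. For small $\beta$ this includes every density analytic on a closed bounded interval, as well as power law, exponential, Gaussian and lognormal tails.

We define complex degrees and weights by

$$z_j=z(jh+i\beta),\qquad w_j=h\,\tilde p(jh+i\beta),\qquad |j|\le m,\qquad h=\sqrt{2\pi\beta/(\sigma m)}.\tag{12}$$

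Let $F$ be analytic on $\mathcal L$ with $|F|\le1$. By Cauchy's theorem, $\langle F\rangle$ is the integral of $\tilde p(\tau)F(z(\tau))$ along $\operatorname{Im}\tau=\beta$.

We use the following bound (Ref. [15], Theorem 5.1). Suppose a function is analytic and decays uniformly in a strip of half-width $\beta$, and its modulus has integral at most $I$ on every horizontal line. Then the infinite trapezoidal rule with step $h$ on the central line has error at most $2I/(e^{2\pi\beta/h}-1)$.

Here $I=2C_0/\sigma$, and the omitted terms $|j|>m$ contribute at most $(2C_0/\sigma)e^{-\sigma mh}$. Our choice of $h$ equates the two exponents, so

$$\Big|\langle F\rangle-\sum_jw_jF(z_j)\Big|\le\varepsilon_m\equiv\frac{6C_0/\sigma}{e^{\sqrt{2\pi\beta\sigma m}}-1}.\tag{13}$$

Next we treat the out-degree. If $\psi=0$, then $b$ does not depend on $y$, and we may set $y\equiv1$ without error. In this case we use the single node $y_1=1$, with weight $w_1'=1$, and put $\varepsilon'=0$.

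If $\psi\ne0$, we assume that $\Delta>0$ and that $y$ lies in an interval of half-length $\ell$. Let $d=\min\{\ell,\Delta/(KH\langle|\psi|\rangle)\}$. For real $x$ and $|\operatorname{Im}y|\le d$ we have $\operatorname{Im}\mu\ge0$. This strip contains the Bernstein ellipse of the interval with parameter $1+d/\ell$. A function analytic and bounded by one in that ellipse is, on the interval, within $2(\ell/d)(1+d/\ell)^{-j}$ of a polynomial of degree $j$ (Ref. [20], Theorem 8.2).

Let $(y_l,w_l')$ be the $m'$-point Gauss rule for the distribution of $y$. It has positive weights and is exact through degree $2m'-1$. Its error on such a function is therefore at most

$$\varepsilon'=4(\ell/d)(1+d/\ell)^{1-2m'}.\tag{14}$$

We now obtain the reduced system, consisting of $M=(2m+1)m'$ equations:

$$\boxed{\begin{aligned}\dot b_{jl}&=-\frac i2(b_{jl}-1)^2+\frac i2\mu(z_j,y_l,t)(b_{jl}+1)^2,\qquad b_{jl}(0)=b_0,\\ R^M&=\sum_{j,l}w_jw_l'\,b_{jl},\qquad S_r^M=\operatorname{Re}\sum_{j,l}w_jw_l'\,v_r(z_j,y_l)\,Q(b_{jl}).\end{aligned}}\tag{15}$$

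It is closed by setting $X=\Pi S^M$, where $\Pi$ clips each component to its range in $\mathcal B$. By Eq. (8), the closed system has global solutions with $|b_{jl}|\le1$.

For a given input, $b_{jl}$ is exactly the analytic continuation $b(z_j,y_l,t)$. Apply Eq. (14) at each real $x$, and then Eq. (13) at each real $y_l$, to the functions $b$ and $v_rQ(b)$. Let $V\ge1$ bound the $|v_r|$ on the regions used. We find that, **for every continuous input with values in $\mathcal B$ and all $t\ge0$,**

$$|R^M[X]-R[X]|\le\varepsilon_m+\varepsilon',\qquad |S^M[X]-S[X]|\le VH(\varepsilon_m+\varepsilon').\tag{16}$$

### Reduction efficiency

For the scale free density $p\propto x^{-\gamma}$ with $\gamma>2$, and with $\zeta=e^\tau$,

$$\tilde p=(\gamma-1)\,\frac{1-\rho}{1-\rho^{\gamma-1}}\,\frac{\zeta}{(1+\zeta)^2}\Big(\frac{1+\rho\zeta}{1+\zeta}\Big)^{\gamma-2}.\tag{17}$$

When $\operatorname{Re}\zeta\ge0$, we have $|1+\rho\zeta|\le|1+\zeta|$ and $|1+\zeta|^2\ge1+|\zeta|^2$. Hence Eq. (11) holds with $\beta=\pi/4$, $\sigma=1$ and $C_0=\gamma-1$, and

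$$\varepsilon_m=\frac{6(\gamma-1)}{e^{\pi\sqrt{m/2}}-1}.\tag{18}$$

Thus, for $\psi=0$, accuracy $\varepsilon$ in $R$ is reached with $O(\ln^2(1/\varepsilon))$ equations, uniformly in $K$, $\eta_0$, $\Delta$ and the degree cutoffs. For $\gamma=3$, the exponent used in Ref. [5], Eq. (18) guarantees an error below $10^{-3}$ with 37 equations and below $4\times10^{-7}$ with 125. For $\psi\ne0$ the count is multiplied by $m'=O\big((\ell/d)\ln(\ell/(d\varepsilon))\big)$, which does not depend on the number of out-degrees. A time step costs $O(M)$ operations.

When $\psi=0$, the Lorentzian assumption can also be removed from Eq. (16). Replace $\eta_0+i\Delta$ in Eq. (5) by the excitability $\eta$ itself. By Eq. (8), $b$ is analytic and bounded for $\operatorname{Im}\eta\ge0$ and $\operatorname{Im}x\ge0$. Rule (12) then applies to any density of $\eta$ made of finitely many pieces that satisfy Eq. (11) after a shift or reflection, such as a Gaussian or uniform density. Since $\sum_j|w_j|\le C_0(h+2/\sigma)$, the product rule reaches accuracy $\varepsilon$ with $O(\ln^4(1/\varepsilon))$ equations.

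### Integer degrees

Now let the in-degree have probability proportional to $k^{-\gamma}$ on the integers $k_{min}\le k<k_{max}$, as in Ref. [5], with $k_{max}\ge2k_{min}$. Put

$$x_-=\frac{k_{min}-\frac12}{\langle k\rangle},\qquad x_+=\frac{k_{max}-\frac12}{\langle k\rangle},\qquad \delta=\min\Big\{\frac{\Delta}{KH},\frac{x_-}{2}\Big\},$$

and assume $\delta\langle k\rangle\ge1$. By Eq. (8), $b$ is analytic and bounded by one for $\operatorname{Im}x\ge-\delta$. We require $\phi$ and $\psi$ to be analytic and bounded within distance $\delta$ of $\mathcal L$, as they are in Ref. [5].

Normalize $p\propto z^{-\gamma}$ so that degree $k$ has probability $p(k/\langle k\rangle)/\langle k\rangle$. This multiplies Eq. (17) by at most $2^\gamma$. For $F$ analytic and bounded by one within distance $\delta$ of $\mathcal L$, the residue theorem gives

$$\langle F\rangle=\oint\frac{p(z)F(z)\,dz}{1-e^{2\pi i\langle k\rangle z}}.\tag{19}$$

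The contour rises from $x_--i\delta/2$ to $x_-$, follows the quarter circle $\operatorname{Im}\tau=\pi/4$ to $x_+$, descends to $x_+-i\delta/2$, and returns horizontally. Along it, $\oint|p\,dz|$ is bounded in terms of $\gamma$ alone.

The denominator is bounded away from zero by an absolute constant. On the bottom side the exponential has modulus $e^{\pi\delta\langle k\rangle}$. On the vertical sides, and within $1/(4\langle k\rangle)$ of $x_\pm$, it has nonpositive real part. On the rest of the arc its modulus is below $e^{-0.6}$, because $\operatorname{Im}z$ is at least $\sin(\pi/8)$ times the distance to the nearer endpoint.

We approximate Eq. (19) in three parts.

1. We drop the bottom side, at a cost $O(e^{-\pi\delta\langle k\rangle})$.
2. In each disc $|z-x_\pm|\le\delta/2$, we replace $F$ by its polynomial interpolant at $m$ equally spaced boundary points. The $j$th Taylor term of $F$ and its interpolant are both bounded there by $2^{-j}$, and they coincide for $j<m$. The cost is $O(2^{-m})$.
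3. On the remaining arc we replace the denominator by one, at a cost $O(e^{-\delta\langle k\rangle})$. By Eq. (10), this arc lies in $|\operatorname{Re}\tau|\le2\ln(x_+/\delta)$. We cut it into $\tau$-intervals of length at most one and use the $m$-point Gauss–Legendre rule on each. By Eq. (11), and Eq. (14) with $d=\ell$, the total cost is $O(4^{-m})$.

The result is a rule whose nodes satisfy $\operatorname{Im}z_j\ge-\delta/2$. Its number of nodes $M_{in}$ and its error obey

$$M_{in}\le m\,[3+4\ln(x_+/\delta)],\qquad \text{error}\le C_\gamma\big(2^{-m}+e^{-\delta\langle k\rangle}\big).\tag{20}$$

Equations (15) and (16) hold with this rule and this error in place of $\varepsilon_m$. Since $x_+/\delta\le k_{max}$, the $k_{max}-k_{min}$ in-degree classes are replaced by $O(\ln k_{max}\,\ln(1/\varepsilon))$ nodes, down to accuracies of order $e^{-\delta\langle k\rangle}$. In the interpolation example of Ref. [5], $\delta\langle k\rangle\approx14$.

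For comparison, Eq. (14) applied to a real Gauss rule in $x$ gives a count with the factor $x_+/\delta$. Equation (20) replaces that factor by its logarithm.

## V. Accuracy and optimality

In this section $\Delta>0$ unless stated otherwise. The letter $C$ denotes positive constants that may depend on the model parameters, but not on the accuracy or the number of equations.

### A. Self-consistent dynamics

Let $\varepsilon$ bound both errors in Eq. (16), and let $X^M$ be the input generated by the closed reduced system. Since $S$ takes values in $\mathcal B$, clipping cannot increase the distance to it. Therefore

$$|X^M-S[X^M]|\le\varepsilon,\qquad |R^M-R[X^M]|\le\varepsilon\qquad\text{for all }t\ge0.\tag{21}$$

The reduced trajectory, whether steady, periodic or chaotic, thus stays within $\varepsilon$ of an exact mean field trajectory whose self-consistency condition is perturbed by at most $\varepsilon$.

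Conversely, let $X$ be generated by any mean field solution, with arbitrary degree dependent initial data. Loss of memory and dominated convergence give $X-S[X]\to0$. Hence $\limsup_{t\to\infty}|X-\Pi S^M[X]|\le\varepsilon$, and the same bound holds for the order parameters. Every long time behavior of the mean field theory therefore occurs in the reduced system under a perturbation of this size.

We can also compare unperturbed trajectories. Let $X=S[X]$, and put $\xi=X^M-X$. The two values of $\mu$ differ by at most $C(1+x)|\xi|$. Since $\langle x\rangle$ is finite, Eq. (9) lets us choose $L$ so that the classes $x>L$ contribute at most $\frac12\|\xi\|_t$ to $|S[X^M]-S[X]|$. For $x\le L$ and $t\le T$, Gronwall's inequality bounds the change in $b$ by $C_T\int_0^t\|\xi\|_s\,ds$. Hence

$$\|\xi\|_t\le\varepsilon+\tfrac12\|\xi\|_t+C_T\int_0^t\|\xi\|_s\,ds.$$

A second use of Gronwall's inequality, followed by Eq. (9), gives $\|R^M-R\|_T\le C_T\,\varepsilon$.

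The constant is independent of $T$ if the mean field solution has bounded linear response, meaning that

$$\|\xi\|_t\le C_*\|\xi-S'[X]\xi\|_t\quad\text{for all }t\text{ and all continuous }\xi.\tag{22}$$

With finitely many degrees, this holds for every solution that tends to a linearly stable fixed point. By Eq. (9) and dominated convergence, $S[X+\xi]-S[X]-S'[X]\xi=o(\|\xi\|_t)$ uniformly in $t$. There is therefore a $\xi_0>0$ such that $\|\xi\|_t\le\xi_0$ implies $\|\xi\|_t\le C_*\varepsilon+\frac12\|\xi\|_t$. Also $|\xi(0)|\le\varepsilon$. For small $\varepsilon$, continuity then keeps $\|\xi\|_t\le2C_*\varepsilon$, and $|R^M-R|\le C\varepsilon$ for all time.

### B. Linear response of a scale free population

For the lower bounds we take neutral assortativity, $K>0$, and $p\propto x^{-\gamma}$ on $(x_-,\infty)$ with $\gamma>2$. The input is now the scalar $X=X_1$.

Under the constant input $X_0=H/2$, each class converges exponentially to $b_\infty=(1-q)/(1+q)$, where $q=\sqrt{\eta_0+i\Delta+KX_0x}$ lies in the first quadrant. With $u=2q$, a small additional input $X^{(1)}$ produces a deviation $b^{(1)}$ that obeys

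$$\dot b^{(1)}=iu\,b^{(1)}+\frac{2iKx}{(1+q)^2}X^{(1)}.\tag{23}$$

Let $\Gamma$ be the curve traced by $u$ as $x$ increases, and define $W(u)\,du=2Kx\,p(x)(1+q)^{-2}dx$. Then

$$W(u)=\frac{x\,p(x)\,u}{X_0(1+u/2)^2},\qquad x=\frac{u^2-4(\eta_0+i\Delta)}{4KX_0}.$$

For a sufficiently large fixed $U$, this function continues analytically to the part $|u|\ge U$ of the closed first quadrant. There it equals a nonzero constant times $u^{1-2\gamma}[1+O(1/u)]$.

Let $E$ be bounded and analytic in the closed upper half-plane. We deform the part of $\Gamma$ beyond $|u|=U$ into an arc of that circle followed by the ray $u=i\lambda$, $\lambda\ge U$. This gives, with a constant $W_0\neq0$,

$$\Big|\int_\Gamma WE\,du-W_0\int_0^\infty\lambda^{1-2\gamma}E(i\lambda)\,d\lambda\Big|\le C\sup_{|u|\le U,\ \operatorname{Im}u\ge0}|E|+C\int_0^\infty\lambda^{-2\gamma}|E(i\lambda)|\,d\lambda.\tag{24}$$

The last term also absorbs the range $0<\lambda<U$ added on the left.

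We will build $E$ from the functions

$$\hat g(\lambda)=\frac{\lambda^J}{(1+\lambda)^{J+2}},\qquad \chi(\lambda)=\lambda^{1-\gamma}\hat g(\lambda),\qquad J=\lceil\gamma\rceil.\tag{25}$$

A hat denotes the Laplace transform. Thus $g(t)$ is a real polynomial times $e^{-t}$, with $g(0)=0$. We note that $\int_0^\infty\chi^2\lambda^{-2}d\lambda$ is finite, and that $|\hat g(\lambda)|\le|\lambda|^J$ for $\operatorname{Re}\lambda\ge0$.

### C. Minimal dimension

Consider any model of the driven population,

$$\dot Z=\Phi(Z,X(t),t),\qquad \tilde R=\Psi(Z,X(t),t),\qquad Z\in\mathbb R^D,\tag{26}$$

with a fixed initial state. The function $\Psi$ is arbitrary. We require only that $\Phi$ be continuous and locally Lipschitz in $Z$, with solutions existing for all time. Suppose that $|\tilde R-R[X]|\le\varepsilon$ for all times and all continuous inputs in $[0,H]$. This is the property established in Eq. (16). By adding idle variables we may assume that $D$ is large.

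We will find two inputs that lead the model to the same state but lead the population to different futures. For a unit vector $\mathbf a\in\mathbb R^{D+1}$, set

$$f(t)=\sum_{j=0}^Da_j\lambda_j^\gamma\,g(\lambda_jt),\qquad\lambda_j=\exp\big(21\sqrt D+j/\sqrt D\big).$$

Both $\sup|f|$ and $\int_0^\infty|f|\,dt$ are at most $\Lambda=e^{C\sqrt D}$. Let $X_{\mathbf a}(t)$ equal $X_0+\kappa f(t_0-t)$ for $t\le t_0$, and $X_0$ afterwards. This input is continuous, and it lies in $[0,H]$ if $\kappa\Lambda\le H/2$.

Let $L_{\mathbf a}(t)$ be the derivative of $R[X_{\mathbf a}](t_0+t)$ with respect to $\kappa$ at $\kappa=0$. For each $x$, the coefficients of the variational equation converge exponentially to those of Eq. (23). By Eq. (9), its solution is bounded by $Kx\Lambda/\Delta$. Dominated convergence therefore gives $L_{\mathbf a}(t)\to i\int_\Gamma We^{iut}\hat f(-iu)\,du$ as $t_0\to\infty$, and

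$$\lim_{t_0\to\infty}\int_0^\infty f(t)L_{\mathbf a}(t)\,dt=i\int_\Gamma W(u)\,\hat f(-iu)^2\,du.\tag{27}$$

The convergence is uniform in $\mathbf a$, because both sides are quadratic forms in $\mathbf a$.

We apply Eq. (24) with $E(u)=\hat f(-iu)^2$, using $\lambda^{1-\gamma}\hat f(\lambda)=\sum_ja_j\chi(\lambda/\lambda_j)$. By the Cauchy–Schwarz inequality and the properties noted after Eq. (25), the two error terms are at most

$$C\sum_j\big(\lambda_j^{-2}+\lambda_j^{-1}\big)\le C(D+1)e^{-21\sqrt D}.$$

For the main term, Plancherel's theorem in the variable $\ln\lambda$ gives

$$\int_0^\infty\lambda^{1-2\gamma}\hat f(\lambda)^2d\lambda=\frac1{2\pi}\int_{-\infty}^\infty\big|\mathrm B(J+1-\gamma+i\omega,\ \gamma+1-i\omega)\big|^2\,\Big|\sum_ja_je^{ij\omega/\sqrt D}\Big|^2d\omega.$$

Here $\mathrm B$ is Euler's beta function. It has no zeros on this line, and by Stirling's formula its modulus is at least $C^{-1}e^{-\pi|\omega|}$. The last factor has mean one over its period $|\omega|\le\pi\sqrt D$. The main term thus has modulus at least $C^{-1}e^{-2\pi^2\sqrt D}$. Since $2\pi^2<20$, for large $D$ we can fix $t_0$ so that

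$$\Big|\int_0^\infty fL_{\mathbf a}\,dt\Big|\ge e^{-20\sqrt D}\quad\text{for every unit vector }\mathbf a.\tag{28}$$

The state $Z(t_0)$ is a continuous function from the sphere of vectors $\mathbf a$ to $\mathbb R^D$. By the Borsuk–Ulam theorem, it takes the same value at some pair $\pm\mathbf a$. The two model outputs then agree for $t\ge t_0$, so the two true outputs differ by at most $2\varepsilon$.

Let $\alpha=\min\{1,(\gamma-2)/2\}$, so that $\langle x^{1+\alpha}\rangle$ is finite. By Eq. (9) and the inequality $\min\{2s,s^2\}\le2s^{1+\alpha}$, the difference of the true outputs is $2\kappa L_{\mathbf a}+O((\kappa\Lambda)^{1+\alpha})$, uniformly in time. Multiplying by $f$ and integrating, we obtain

$$2\kappa\,e^{-20\sqrt D}\le\Lambda\big[2\varepsilon+C(\kappa\Lambda)^{1+\alpha}\big].$$

Choose $\kappa=e^{-C_1\sqrt D}$, with $C_1$ so large that $\kappa\Lambda\le H/2$ and $C\Lambda(\kappa\Lambda)^{1+\alpha}\le\kappa e^{-20\sqrt D}$. Then $\varepsilon\ge\kappa e^{-20\sqrt D}/(2\Lambda)$. We conclude that **every model of the form (26) satisfies**

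$$\boxed{\varepsilon\ge e^{-C\sqrt D}.}\tag{29}$$

Equation (15) is such a model, with $D=4m+2$ and the error (18). The minimal dimension is therefore bounded above and below by constant multiples of $\ln^2(1/\varepsilon)$.

At fixed $x_-$, a cutoff changes $R$ by at most $2\rho^{\gamma-1}$. The same conclusion thus holds for truncated power laws with $k_{max}/k_{min}\ge\varepsilon^{-1/(\gamma-1)}$.

### D. Comparison with real degrees

Interpolation, clustering and virtual degrees all approximate $R$ by a sum $\sum_{j=1}^Mw_jb(x_j,t)$ with real $x_j\ge0$. We allow arbitrary nodes of this kind and arbitrary complex weights.

We measure the error in the response to a weak input of real frequency $\omega$. By Eq. (23), the true response is

$$G(\omega)=\langle F_\omega\rangle=\int_\Gamma\frac{W(u)\,du}{\omega-u},\qquad F_\omega(x)=\frac{2Kx}{(1+q)^2(\omega-2q)}.\tag{30}$$

The approximation $G^M=\sum_jw_jF_\omega(x_j)$ has poles $u_j=2q(x_j)$. Because the $x_j$ are real and nonnegative, $0<\operatorname{Im}u_j\le C$. The product $B(u)=\prod_j(u-u_j)/(u-u_j^*)$ therefore satisfies $|B|\le1$ in the upper half-plane and $|B(i\lambda)-1|\le CM/\lambda$.

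Take $E(u)=B(u)\,\hat g(-iu/\Omega)^2$ with $\Omega\ge1$. Since $E(u_j)=0$, the residue theorem gives

$$\int_{-\infty}^\infty(G-G^M)E\,d\omega=2\pi i\int_\Gamma WE\,du.$$

The left side has modulus at most $C\Omega\sup_\omega|G-G^M|$. By Eq. (24), the integral on the right is

$$W_0\,\Omega^{2-2\gamma}\Big[\int_0^\infty\chi^2\frac{d\lambda}{\lambda}+O(M/\Omega)\Big].$$

Taking $\Omega$ to be a large constant times $M$, we find for **every choice of real degrees and weights**

$$\sup_\omega|G-G^M|\ge C^{-1}M^{-(2\gamma-1)}.\tag{31}$$

The complex degrees (12) do far better in this same measure. On $\mathcal L$, the quantity $|q|^2$ is comparable to $|z|$, while $|1+q|\ge|q|$ and $\operatorname{Im}q\ge\Delta/(2|q|)$. Hence $|F_\omega(z)|\le C|z|^{1/2}$, and $|\tilde pF_\omega|\le Ce^{-|\operatorname{Re}\tau|/2}$ uniformly in $\omega$. Repeating the derivation of Eq. (13) gives $\sup_\omega|G-G^M|\le C\sqrt{\varepsilon_m}$.

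Accuracy $\varepsilon$ in the linear response thus requires at least $C^{-1}\varepsilon^{-1/(2\gamma-1)}$ real degrees, whereas $O(\ln^2(1/\varepsilon))$ complex degrees suffice.

A separation also occurs for densities with a finite cutoff, when the neurons are identical. Take $\Delta=0$, $\eta_0>1$, $b_0=0$ and $X=X_0$. Then $q>1$ is real and

$$b(x,t)=b_\infty\frac{1-e^{2iqt}}{1-b_\infty^2e^{2iqt}}.$$

Expanding in powers of $e^{2iqt}$ and using the Riemann–Lebesgue lemma gives $R\to\langle b_\infty\rangle<0$. A finite sum over real degrees is quasiperiodic, so it returns arbitrarily close to its initial value zero at arbitrarily late times. Its error over all times is at least $|\langle b_\infty\rangle|$ for every $M$. Equations (16) and (18), in contrast, remain valid at $\Delta=0$.

## VI. Conclusion

Synaptic pulses have a fixed sign, and as a result the state of a degree class is a bounded analytic function of its in-degree in a half-plane. We used this fact to replace the degree classes of Ref. [5] by a small set of complex degrees, Eq. (15). The error bound (16) holds for all inputs and times, and it carries over to the self-consistent dynamics as described in Sec. V A. For excitatory scale free populations, of order $\ln^2(1/\varepsilon)$ equations are both sufficient and necessary, while reductions based on real degrees reproduce the linear response with at best algebraic convergence.

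All errors here are measured against the mean field theory, and we have not estimated the difference between that theory and a finite network. The lower bounds concern models that must respond correctly to a range of inputs; a single attractor may admit a smaller description. For narrow degree ranges and moderate $\Delta$, real virtual degrees may be equally economical in practice. The best constant in Eq. (29), and the minimal dimension when $\psi\ne0$, remain open.
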